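\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\renewcommand{\thesubsection}{\Roman{subsection}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\oF}{\overline{F}}

\title{Perfect colorings of the infinite square grid:\\ completing the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring of a graph is perfect if the color of a vertex determines the multiset of the colors of its neighbors. Krotov proved that a perfect coloring of the infinite square grid that covers a simple graph is an orbit coloring or has a binary diagonal. He asked whether only finitely many non-orbit perfect colorings have no binary or one-color diagonal. We drop the covering hypothesis and answer this question affirmatively: up to equivalence, exactly two such colorings have more than nine colors, one with $10$ colors and one with $12$. Together with the known catalogues of colorings with at most nine colors and of bipartite colorings with twin colors, this describes all perfect colorings of the grid. We also show that, outside the diagonal families, a quotient matrix with an eigenvalue of absolute value strictly between $2$ and $4$ determines the coloring.
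\end{abstract}

\section{Introduction}

The subject of this paper is the classification of the perfect colorings (equitable partitions) of the infinite square grid $G(\ZZ^2)$. It was previously known for at most nine colors, for coverings of simple graphs, and for bipartite colorings with twin colors. We treat arbitrary colorings with ten or more colors. Apart from orbit colorings and colorings derived from the known diagonal families, there are just two of them.

The earlier work on $G(\ZZ^2)$ is as follows. Puzynina~\cite{Puz04} showed that binary diagonals are the only source of non-periodicity; Herva and Kari~\cite{HK} study periodicity by algebraic means. Colorings with two and three colors were treated by Axenovich~\cite{Axe} and Puzynina~\cite{Puz05}, and Krotov~\cite{Kro9} listed those with at most nine colors by computer. Distance-regular colorings were described in~\cite{AVS}. The closest work is Krotov's paper~\cite{Kro}, whose two theorems are recalled below and whose final question we answer.

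Several of our tools are borrowed. Extending a local coincidence of two colorings step by step is a standard device, used in~\cite{Kro}. Lemma~\ref{l:parts} adapts the dilation argument from the theory of tilings~\cite{Tij,KS}. Lemma~\ref{l:lp} is a Delsarte-type bound, similar to those for regular graphs in~\cite{Noz,CKN}. We also use Mann's list of short vanishing sums of roots of unity~\cite{Mann}.

\smallskip

We follow the terminology of~\cite{Kro}. The \emph{nodes} of $G(\ZZ^2)$ are the pairs $[x,y]\in\ZZ^2$, and the \emph{neighbors} of $[x,y]$ are $[x\pm1,y]$ and $[x,y\pm1]$. The \emph{parity} of a node is that of $x+y$. A map $F$ from $\ZZ^2$ onto a finite set of colors is a \emph{perfect coloring} with \emph{quotient matrix} $S$ if each node of color $i$ has $S_{ij}$ neighbors of color $j$. Two colorings are \emph{equivalent} if they differ by an automorphism of the grid and a renaming of colors.

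A perfect coloring is \emph{orbit} if its color classes are the orbits of a group of automorphisms of the grid. It is a \emph{covering} if $S$ is a $\{0,1\}$-matrix with zero diagonal, and it is \emph{bipartite} if each color occurs on nodes of one parity only. Recording the parity together with the color turns any perfect coloring $F$ into a bipartite perfect coloring $\oF$. Two colors are \emph{twins} if merging them leaves the coloring perfect. A \emph{diagonal} is a set $x+y=\mathrm{const}$ or $x-y=\mathrm{const}$. It is \emph{binary} if two different colors alternate on it, and to \emph{shift} it is to exchange these colors on it. \emph{Periodic} means periodic in two independent directions.

\begin{known}[\cite{Puz04}]\label{t:A}
A perfect coloring of $G(\ZZ^2)$ without binary diagonals is periodic.
\end{known}

\begin{known}[{\cite[Theorem 1]{Kro}}]\label{t:B}
A covering without binary diagonals is orbit.
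\end{known}

\begin{known}[{\cite[Theorem 2]{Kro}}]\label{t:C}
Up to equivalence, the bipartite perfect colorings with twin colors arise from the $23$ types in \cite[Appendix B]{Kro} by shifting binary diagonals and merging twin colors.
\end{known}

Section~\ref{s:main} states two theorems, which are proved in Sections~\ref{s:rigid} and~\ref{s:class}. Section~\ref{s:non} deals with the two exceptional colorings and the finiteness question.

\section{Main results}\label{s:main}

We say that a perfect coloring $F$ is of \emph{diagonal type} if $\oF$ has a binary diagonal or a color class that is a union of parallel diagonals. Such an $F$ has a binary or one-color diagonal.

Put $s(n)=\lfloor n/2\rfloor\bmod 2$. For a node $[x,y]$, let $e=(x+y)\bmod 2$ and $r=x\bmod 3$. Define
\begin{align*}
E_{10}([x,y])&=\begin{cases}(s(y),\,e,\,r)&\text{if } s(y)\ne e,\\ (s(y),\,e,\,\min(r,1))&\text{if } s(y)=e,\end{cases}\\
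E_{12}([x,y])&=\big(s(x),\ s(y),\ s(x+1)+s(y+1)\big).
\end{align*}
After numbering the colors, these colorings repeat the following blocks:
\[
E_{10}:\ \begin{array}{|cccccc|}\hline 9&7&10&6&10&8\\ 6&10&8&9&7&10\\ 3&2&5&1&4&2\\ 1&4&2&3&2&5\\ \hline\end{array}
\qquad\qquad
E_{12}:\ \begin{array}{|cccc|}\hline 7&8&11&10\\ 8&9&12&11\\ 2&3&6&5\\ 1&2&5&4\\ \hline\end{array}
\]

\begin{theorem}\label{t:class}
Every perfect coloring of $G(\ZZ^2)$ with at least $10$ colors is orbit, or is of diagonal type, or is equivalent to $E_{10}$ or $E_{12}$.
\end{theorem}

\begin{theorem}\label{t:rigid}
Let $F_1$ and $F_2$ be perfect colorings of $G(\ZZ^2)$, neither of diagonal type, with the same quotient matrix. Assume that this matrix has an eigenvalue $\lambda$ with $2<|\lambda|<4$. If $F_1(v_1)=F_2(v_2)$, then $F_1=F_2\circ\gamma$ for an automorphism $\gamma$ of the grid with $\gamma(v_1)=v_2$. In particular, $F_1$ is orbit.
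\end{theorem}

The next statement answers the question in \cite[Section 5]{Kro}.

\begin{corollary}\label{c:finite}
Up to equivalence, there are finitely many non-orbit perfect colorings of $G(\ZZ^2)$ without a binary or one-color diagonal. Those with more than nine colors are exactly $E_{10}$ and $E_{12}$. In particular, the largest number of colors is $12$.
\end{corollary}

\begin{remark}
The colorings of diagonal type are described by Theorem~\ref{t:C}. The colors of a binary diagonal are twins~\cite{Puz04}. If a color class of $\oF$ consists of parallel diagonals, recolor each of them alternately with two new colors. On a given diagonal, a node has either no neighbors or two consecutive ones, so the new coloring is perfect and the new colors are twins. In both cases $\oF$ arises from the list in Theorem~\ref{t:C} by shifts and successive mergers of twins. The non-bipartite $F$ with a given $\oF$ are obtained by identifying colors along an involution that preserves the quotient matrix and exchanges even and odd colors; we do not tabulate these involutions. In this sense, Theorems~\ref{t:class} and~\ref{t:C} and the catalogue~\cite{Kro9} describe all perfect colorings of the grid. Our proofs use neither Theorem~\ref{t:C} nor~\cite{Kro9}.
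\end{remark}

\section{Proof of Theorem~\ref{t:rigid}: five cases}\label{s:rigid}

We begin with tools that serve both theorems. A periodic function on $\ZZ^2$ is a finite sum $\sum c_\eta e^{i\eta\cdot v}$, where $\eta=(\theta,\varphi)$ is a pair of rational multiples of $\pi$, taken modulo $2\pi$. Its \emph{frequencies} are the $\eta$ with $c_\eta\neq0$. Its \emph{part} on a set of frequencies is the corresponding subsum.

Let $(Ah)(v)$ be the sum of $h$ over the neighbors of $v$, let $(Bh)(v)$ be the sum over the four nodes $v+[\pm1,\pm1]$, and put
\[
M=AB(A^2-B-3).
\]
These three operators multiply $c_\eta$ by
\[
\lambda(\eta)=2\cos\theta+2\cos\varphi,\qquad \beta(\eta)=4\cos\theta\cos\varphi,\qquad \kappa(\eta)=\lambda\beta(\lambda^2-\beta-3).
\]
The \emph{star} of $\eta$ consists of $(\pm\theta,\pm\varphi)$ and $(\pm\varphi,\pm\theta)$. It is determined by $\lambda(\eta)$ and $\beta(\eta)$.

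Let $F_1,F_2$ be periodic perfect colorings with the same matrix $S$. A \emph{label} is a pair $h=(h_1,h_2)$ of the form $h_k=w\circ F_k$, with one and the same function $w$ of the color. We usually omit the index $k$. Real labels form a finite-dimensional space closed under products and under $A$, which replaces $w$ by $Sw$.

\begin{lemma}\label{l:parts}
The operators $M$ and $MB$ act on real labels by matrices that depend only on $S$. The part of a real label on a level set of $\lambda$ is a label. So is its part on a star with $\kappa\ne0$, in particular on a star with $\lambda>2$.
\end{lemma}
\begin{proof}
Let $A_p$ denote summation over $v\pm[p,0]$ and $v\pm[0,p]$. For a prime $p$ we have $A_p\equiv A^p\pmod p$. So, if $v$ has color $i$, the number of nodes of color $j$ among these four is congruent to $(S^p)_{ij}$. For $p\geq5$ the congruence determines this number. The first assertion now follows from the identities
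\[
A_5=A^5-5A^3+5A-5M,\qquad A_7=A^7-7A^5+14A^3-7A-7M(A^2-B-2),
\]
which come from the formulas for $\cos5\theta$ and $\cos7\theta$. If $\kappa\neq0$, the triple $(\lambda,\kappa,\kappa\beta)$ determines the star. Hence the required parts are obtained by applying interpolation polynomials in $A$, $M$, $MB$. Finally, $\lambda>2$ implies $0<\beta\le\lambda^2/4<\lambda^2-3$.
\end{proof}

In particular, $\lambda(\eta)$ is an eigenvalue of $S$ for every frequency $\eta$ of a label. Taking the part with $\lambda=4$, we see that $h_1$ and $h_2$ have the same mean.

\begin{lemma}\label{l:cube}
Let $f=\sum c_\eta e^{i\eta\cdot v}$ be a real function whose frequencies lie in a nonzero star $O\subset(-\frac\pi2,\frac\pi2)^2$, and let $N$ be the mean of $f^2$.

{\rm(a)} If $\eta\neq\eta'$ are frequencies of $f$, then $\eta-\eta'$ is a nonzero frequency of $f^2$.

{\rm(b)} The coefficient of $f^3$ at $\eta\in O$ is $3c_\eta(N-|c_\eta|^2)$.
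\end{lemma}
\begin{proof}
A congruence $\eta_1+\eta_2\equiv\eta_3+\eta_4\pmod{2\pi}$ in $O$ is an equality. Since $O$ lies on a circle centered at $0$, either both sums vanish or $\{\eta_1,\eta_2\}=\{\eta_3,\eta_4\}$. This gives (a). It also shows that a triple in $O$ with sum $\eta$ consists of $\eta$ and two opposite elements, which gives (b).
\end{proof}

A node $z$ \emph{agrees} if $F_1(z)=F_2(z)$. A color $a$ is \emph{rigid} if the conclusion of Theorem~\ref{t:rigid} holds whenever $F_1(v_1)=F_2(v_2)=a$. Given such $v_1,v_2$ and a label $\ell$, to \emph{align} is to replace $F_2$ by $F_2\circ\gamma$, where $\gamma(v_1)=v_2$ and $\ell_2\circ\gamma=\ell_1$. After that, $v_1$ agrees and $\ell_1=\ell_2$. A step from $z$ to its neighbor $z'$ is \emph{forced} if no other neighbor of $z$ has the same value of $\ell$ as $z'$. We use the following rules throughout.

\begin{itemize}
\item[(R1)] Let $\ell_1=\ell_2$ and let $z$ agree. On the neighbors of $z$ with a given value of $\ell$, the colorings $F_1$ and $F_2$ have the same multiset of colors. If all but one of these neighbors agree, so does the last. Hence agreement passes along forced steps, and agreement on two adjacent rows or columns implies $F_1=F_2$.
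\item[(R2)] Two perfect colorings of a cycle or of the path $\ZZ$ with the same matrix coincide if they agree on an edge. If they agree at a vertex, they coincide up to the reflection in that vertex.
\item[(R3)] If $a$ is rigid and $S_{ab}=1$, then $b$ is rigid (apply rigidity to neighbors of color $a$ of the two given nodes). So rigidity also passes along forced steps.
\end{itemize}

In a perfect coloring $g$ of $\ZZ$, the values either run round a cycle or go back and forth along a path. The value $g(n)$ is \emph{inner} if $g(n-1),g(n),g(n+1)$ are distinct, and it is an \emph{end} otherwise. An end is \emph{sharp} if $g(n-1)=g(n+1)$. A \emph{wave} with \emph{step} $\psi\in(0,\pi)$ is a periodic sequence $\cos(\psi n+c)$. If two waves with the same step satisfy $g_1(n_1)=g_2(n_2)$, then $g_1(n_1+n)=g_2(n_2\pm n)$ for all $n$, with a fixed sign. Thus waves are perfect colorings of $\ZZ$, and labels given by waves can be aligned. A wave takes at least three values unless $\psi\in\{\frac\pi2,\frac{2\pi}3\}$.

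In the next two lemmas, $F_1$ and $F_2$ are bipartite and not of diagonal type.

\begin{lemma}\label{l:rows}
If $g(y)$ is a label, where $g_1,g_2$ are waves with the same step and at least three values, then all colors are rigid.
\end{lemma}
\begin{proof}
Align at a node with an inner value. On its row, $F_1$ and $F_2$ are perfect colorings of $\ZZ$ with the same matrix. By (R2), the row agrees, possibly after a reflection in a vertical line. The vertical steps from this row are forced, so $F_1=F_2$. The colors with end values are rigid by (R3).
\end{proof}

\begin{lemma}\label{l:diag}
If $g(x-y)$ is a label, where $g_1,g_2$ are waves with the same step $\psi<\frac\pi2$, then all colors are rigid.
\end{lemma}
\begin{proof}
Include the parity in the label. The sequence $(g(n),n\bmod2)$ is a perfect coloring of $\ZZ$ whose least period is even and at least $6$. Hence its ends are sharp and every value is adjacent to an inner one.

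Align at a node with an inner value. Its diagonal $x-y=n$ and an adjacent diagonal with an inner value form a zigzag path. On this path $F_1$ and $F_2$ are perfect with the same matrix. By (R2), both diagonals agree, possibly after a reflection preserving $x-y$. If two adjacent diagonals agree, then $F_1$ and $F_2$ have the same multiset of colors on any two consecutive nodes of the next diagonal. That diagonal therefore agrees or is binary. Hence $F_1=F_2$.

Let $b$ be a color with an end value. Every color $a$ adjacent to $b$ is rigid, and $S_{ab}\in\{1,2\}$. If $S_{ab}=2$ for all such $a$, then the class of $b$ is a union of diagonals $x-y=\mathrm{const}$, which is excluded. So (R3) applies.
\end{proof}

We now start the proof of Theorem~\ref{t:rigid}. Assume $v_1=v_2=[0,0]$ and replace $F_k$ by $\oF_k$. The new colorings have the same colors and the same matrix $S$, and they are periodic by Theorem~\ref{t:A}. The spectrum of $S$ is symmetric, so its largest eigenvalue $\lambda^*$ below $4$ exceeds $2$. We must show that all colors are rigid.

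\begin{claim}\label{cl:f}
There is a label $f$, with frequencies in one star with $\lambda=\lambda^*$, such that $f_1$ and $f_2$ are both of the form $\cos p$ or both of the form $\cos p+\cos q$. Here $p=\xi\cdot v+c$, $q=\xi'\cdot v+c'$, and $\xi'\neq\pm\xi$.
\end{claim}
\begin{proof}
By Lemma~\ref{l:parts}, some nonzero real label has all its frequencies in one star $O$ with $\lambda=\lambda^*$. It is the star of a pair $(\theta,\varphi)$ with $0\le\varphi\le\theta<\frac\pi2$. By Lemma~\ref{l:cube}(b), replacing each $c_\eta$ by $|c_\eta|^2c_\eta$ gives a label again. Scale the label so that the largest $|c_\eta|$ in its two components is $1$, iterate this operation, and divide the limit by $2$. We obtain a nonzero label $f$ whose components are sums of cosines of amplitude $1$. The number of cosines is the same in both, since $f_1^2$ and $f_2^2$ have the same mean.

This number can exceed two only if $0<\varphi<\theta$. In that case
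\[
\lambda(0,2\varphi)>\lambda^*\ \text{ if }2\varphi\le\theta,\qquad \lambda(\theta-\varphi,\varphi-\theta)>\lambda^*\ \text{ if }2\varphi>\theta .
\]
Now apply Lemma~\ref{l:cube}(a) and the maximality of $\lambda^*$. If $2\varphi\le\theta$, then $f_k$ has at most one of the frequencies $(\theta,\pm\varphi)$ and at most one of $(\pm\varphi,\theta)$. If $2\varphi>\theta$, it has at most one of $(\theta,\varphi),(\varphi,\theta)$ and at most one of $(\theta,-\varphi),(\varphi,-\theta)$.
\end{proof}

Up to automorphisms of the grid, $\xi=(\theta,\varphi)$ with $0\le\varphi\le\theta<\frac\pi2$, and one of the following cases occurs.
\begin{enumerate}
\renewcommand{\theenumi}{\Roman{enumi}}
\item There is one cosine.
\item There are two cosines, $0<\varphi<\theta$, and $\xi'=(\varphi,\theta)$.
\item There are two cosines, $0<\varphi<\theta$, and $\xi'=(\theta,-\varphi)$.
\item There are two cosines, and $\varphi=0$ or $\varphi=\theta$.
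\item There are two cosines, $0<\varphi<\theta$, and $\xi'=(-\varphi,\theta)$.
\end{enumerate}
For two cosines,
\begin{equation}\label{e:sq}
f^2=1+\tfrac12(\cos2p+\cos2q)+\cos(p+q)+\cos(p-q),
\end{equation}
and $\lambda(2\xi)=4(\cos^2\theta+\cos^2\varphi-1)=4\cos(\theta+\varphi)\cos(\theta-\varphi)$. The means of $f^2\cdot A^j(f^2)$, $j=1,2$, determine the unordered pair $\{\lambda(\xi\pm\xi')\}$. In cases II, III, V this pair is, respectively,
\[
\{4\cos(\theta\pm\varphi)\},\qquad\{4\cos^2\theta,\ 4\cos^2\varphi\},\qquad\{4\cos\theta\cos\varphi,\ 4\cos\theta\cos\varphi\}.
\]
These pairs differ: the second has the largest sum, and only the third has equal entries. So $f_1$ and $f_2$ belong to the same case, and we may assume that they differ only in the constants $c,c'$.

\subsection{There is one cosine}

If $\varphi=0$ or $\varphi=\theta$, use Lemma~\ref{l:rows} or Lemma~\ref{l:diag}. Let $0<\varphi<\theta$, and align $\cos p$ at a node with $p\notin\pi\ZZ$. Changing $p$ by a multiple of $\pi$, we may assume that this node lies in the strip $T=\{0<p<\pi\}$.

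Two neighbors of $z\in T$ have the same label only if $p\in\{0,\pi\}$ at their midpoint. It follows that a horizontal step from $z$ to a node with $0\le p\le\pi$ is forced. It also follows that the step to $z+[0,1]$ is forced and stays in $T$ if
\[
\tfrac12(\theta-\varphi)<p(z)<\pi-\tfrac12(\theta+\varphi).
\]
This interval is longer than $\theta$, so every row contains such a $z$. Downward steps are symmetric. Hence all of $T$ agrees.

If $p(z)\geq\pi$, then $z-[1,0]$ and its three neighbors other than $z$ satisfy $0<p<p(z)$. The values of $p$ form a discrete set, so $z$ agrees by induction. The side $p\le0$ is symmetric. Thus the colors with $p\notin\pi\ZZ$ are rigid, and the others are reached from them by forced horizontal steps.

\subsection{The frequencies are symmetric in a diagonal}

The term $\cos(p-q)$ of~\eqref{e:sq} is the only one with $\lambda=4\cos(\theta-\varphi)$, so it is a label. It is a wave in $x-y$ with step $\theta-\varphi<\frac\pi2$, and Lemma~\ref{l:diag} applies.

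\subsection{The frequencies are symmetric in an axis}

Write $f=2\cos u\cos t$, where $u=\theta x+\mathrm{const}$ and $t=\varphi y+\mathrm{const}$. Then
\begin{equation}\label{e:ut}
f^2=1+\cos2u+\cos2t+\cos2u\cos2t .
\end{equation}
The four terms have distinct values of $\lambda$, so $\cos2u$ and $\cos2t$ are labels. Lemma~\ref{l:rows} applies unless both take only two values. In that case $\theta=\frac\pi3$, $\varphi=\frac\pi4$, $t\in\frac\pi8+\frac\pi4\ZZ$, and there are two subcases, according to the values of $\cos 2u$.

If $u\in\frac\pi3\ZZ$, then $\frac12f\cdot(2\cos2u-1)=\cos3u\cos t=\pm(-1)^x\cos t$. Multiplying by the parity label $\pm(-1)^{x+y}$, we get a wave in $y$ with step $\frac{3\pi}4$, and Lemma~\ref{l:rows} applies.

If $u\in\frac\pi6+\frac\pi3\ZZ$, use the label $(f,\cos2u,\cos2t)$. It determines $(\cos u,\cos t)$ up to a common sign, so it can be aligned. The function $f$ vanishes exactly on every third column. For a node in such a column, the horizontal neighbors have opposite nonzero values of $f$, and the vertical neighbors have different values of $\cos 2t$. So all four steps are forced. By (R1) and (R3), all colors are rigid.

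\subsection{The frequencies lie on the axes or on the diagonals}

If $\varphi=0$, then $\cos p\cos q$ is a label by~\eqref{e:sq}. If $\varphi=\theta$, then $\theta<\frac\pi3$, we may write $f=2\cos u\cos t$ as above, and by~\eqref{e:ut} the sum and the product of $\cos2u$ and $\cos2t$ are labels. In both cases an unordered pair $\{g(x),h(y)\}$ is a label, where $g,h$ are waves with a common step $\psi<\frac{2\pi}3$. This label can be aligned.

If the value sets of $g$ and $h$ are disjoint, then $g(x)$ and $h(y)$ are labels. One of them takes at least three values, and Lemma~\ref{l:rows} applies. Otherwise we can choose coordinates in which $h=g$. Note the following.
\begin{itemize}
\item[($*$)] If $g(x)\neq g(y)$ and $g(x\pm1)\neq g(x)$, then the label of $[x\pm1,y]$ differs from the labels of both vertical neighbors of $[x,y]$. The same holds with the axes exchanged.
\end{itemize}

\emph{Subcase (a): $g$ has an inner value and another value that is not a sharp end.} Let these be $g(y)$ and $g(x_0)$, and align at $[x_0,y]$. Call a node \emph{full} if it and its four neighbors agree. By ($*$), the node $[x_0,y]$ is full.

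Suppose that $[x_0,y],\dots,[x-1,y]$ are full. If $g(x)\ne g(y)$, the vertical steps from $[x,y]$ are forced, so it is full. If $g(x)=g(y)$, choose $y'=y\pm1$ with $g(y')=g(x+1)$. The node $[x-1,y']$ agrees. By ($*$), its neighbor $[x,y']$ can share its label only with the neighbor $[x-2,y']$, and only if $g(x-1)$ is a sharp end. In that event $x-1>x_0$, and $[x-2,y']$ agrees. So $[x,y']$ agrees in any case. The neighbors of $[x,y]$ form two pairs according to their labels, one containing $[x-1,y]$ and the other $[x,y']$. Hence $[x,y]$ is full. The same argument works to the left, and $F_1=F_2$.

By ($*$) and (R3), rigidity passes from the label $\{i,j\}$ to $\{i',j\}$ whenever $i\ne j$, the value $i'$ is adjacent to $i$, and $i$ is not a sharp end. Such moves reach every pair. Indeed, on a path we move both values monotonically to their targets, making the outward moves first. On a cycle, every pair of distinct values is a valid starting pair.

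\emph{Subcase (b): there are no such values.} Then $\psi=\frac\pi2$, so $\theta=\varphi=\frac\pi4$. Measure $u,t$ in units of $\frac\pi8$. The nodes are either all pairs $(u,t)$ of even integers or all pairs of odd integers. The label $(f,\{g(x),g(y)\})$ determines $(\cos u,\cos t)$ up to order and a common sign. Its values thus correspond to the orbits of the group generated by the reflections in the sides of the triangle $\Delta$: $0\le t\le u\le8-t$. These reflections preserve the grid, so the label can be aligned. Each orbit meets $\Delta$ once.

The interior nodes of $\Delta$ are $(4,2)$ in the even case and $(3,1),(5,1)$ in the odd case. All steps from them are forced. Consider the boundary nodes $(2,2),(6,2),(4,0)$, respectively $(3,3),(5,3)$. Each is adjacent to an interior node, and its only other neighbor with the label of that node is the mirror image of that node. In the odd case, the side $t=0$ is crossed by the step from $(3,1)$ to $(3,-1)$. Hence agreement at an interior node spreads to the interiors of the three adjacent copies of $\Delta$, and then of all copies. Every node of $\Delta$ is reached from the interior by forced steps. One step suffices, except for the paths $(4,0),(2,0),(0,0)$ and $(4,0),(6,0),(8,0)$. So all colors are rigid.

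\subsection{The frequencies differ by a quarter-turn}

Since $\lambda(2\xi)<4\cos\theta\cos\varphi<4$, the product $\cos p\cos q$ is a label by~\eqref{e:sq}. Hence so is every symmetric function of $\cos p$ and $\cos q$, in particular
\[
2\cos2p\cos q+2\cos p\cos2q=\big(\cos(2p+q)+\cos(p-2q)\big)+\big(\cos(2p-q)+\cos(p+2q)\big).
\]
The two brackets are eigenfunctions of $A$ whose eigenvalues differ by $8\sin\theta\sin\varphi(\cos\theta-\cos\varphi)\ne0$. So their difference $4\sin p\sin q(\cos q-\cos p)$ is a label.

The pair $\{\cos p,\cos q\}$ determines $(p,q)$ modulo $2\pi$ up to the eight symmetries of the square. The last label changes sign under the reflections and vanishes only at their fixed points. Thus the color determines $(p,q)$ modulo $2\pi$ up to the four rotations, and we can always align by a rotation or a translation.

Do this once, so that $f_1=f_2$. Let $\Gamma$ be the group of rotations and translations of the grid that preserve $f$ and the parity. Then the $\Gamma$-orbit of a node is a label, which can be aligned by elements of $\Gamma$. If $\Gamma$ has no quarter-turns, it preserves $\cos p$, and case I applies.

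Otherwise, identify $\ZZ^2$ with $\ZZ[i]$. A parity-preserving quarter-turn is centered at a node, say $0$. The translations in $\Gamma$ form a nonzero ideal $\Lambda=(1+i)d\,\ZZ[i]$. The centers of quarter-turns form the lattice $d\,\ZZ[i]$, and all \emph{centers} of rotations form the lattice $\frac12\Lambda$.

Since $\cos\alpha\le1-4\alpha^2/\pi^2$ on $[0,\frac\pi2]$ and $\lambda^*>2$, we have $|\xi|<\frac\pi2$. As $\xi/2\pi$ lies in the lattice dual to $\Lambda$, we get $|d|^2>8$. The value $|d|^2=9$ would force $\theta=\varphi=\frac\pi3$. So $|d|^2=10$ or $|d|^2\geq13$.

A \emph{ring} is the $8$-cycle surrounding a center of a quarter-turn. A \emph{special face} is a unit square of the grid whose midpoint is a center. Two neighbors of a node can have the same label only if a rotation in $\Gamma$ takes one to the other. Therefore a step from a non-center is forced unless it runs along a ring or a special face.

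\emph{Subcase (a): $|d|^2\ge13$.} The squared distance between centers is at least $13/2$. Call an edge \emph{open} if its ends both agree or both disagree. We show that all edges between non-centers are open.

Consider the path $[1,0],[2,0],[2,1],[1,1]$ and its mirror image in the $x$-axis. They contain no centers and no edges of rings. Only their middle edges can lie on special faces, centered at $[\frac52,\pm\frac12]$, and at most one of these two points is a center. So one of the two paths is open. By rotation, every second edge of each ring is open, and so are all edges leading outwards from a ring. The steps from a ring to its center are forced. Thus an agreeing node of a ring has three agreeing neighbors, and hence four. So all edges of rings are open. An edge of a special face is open too, because the other three edges of the adjacent unit square avoid centers and special faces.

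The non-centers form a connected graph, and the steps from them to centers are forced. So all colors are rigid.

\emph{Subcase (b): $d=3+i$, up to a reflection.} There are no special faces, and every node is a center or lies on exactly one ring. Align at $[1,0]$. Forced steps show that $[2,0]$ and $[2,-1]$ agree. Apply (R1) at these three nodes: $F_1$ and $F_2$ have the same multiset of colors on each of the pairs
\[
\{[1,1],[1,-1]\},\qquad\{[2,1],[3,0]\},\qquad\{[1,-1],[3,-1]\}.
\]
A quarter-turn about $[3,1]$ takes the forced step from $[2,1]$ to $[1,1]$ to the step from $[3,0]$ to $[3,-1]$. So in both steps the first color determines the second by the same rule, and the multisets on $\{[1,1],[3,-1]\}$ are equal as well. We have equality on all three pairs from $\{[1,1],[1,-1],[3,-1]\}$, so these three nodes agree.

Now (R1) carries agreement round the ring of $0$ and to all its neighbors. These include a middle node of a side in each of the four nearest rings, for example $[2,1]$. The argument can be repeated there, so $F_1=F_2$. Every node is reached by forced steps from such middle nodes, so all colors are rigid. This completes the proof of Theorem~\ref{t:rigid}.

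\section{Proof of Theorem~\ref{t:class}}\label{s:class}

We first prove three lemmas on the densities of the colors. Three propositions then treat the possible values of the least density.

Let $F$ have at least $10$ colors and not be of diagonal type. It is periodic by Theorem~\ref{t:A}. Let $S$ be the quotient matrix of $\oF$, and let $V$ be the space of real functions constant on the color classes of $\oF$. These are the labels for the pair $F_1=F_2=\oF$. The eigenvalues of $S$ are those of the matrix of $F$ and their negatives. By Theorem~\ref{t:rigid}, we may therefore assume that
\begin{equation}\label{e:gap}
|\lambda(\eta)|\le2\quad\text{for every frequency $\eta\neq(0,0),(\pi,\pi)$ of a function in $V$.}
\end{equation}
We call these frequencies \emph{nontrivial}. Let $\mu_i$ be the density of the color $i$ of $\oF$ among the nodes of its parity, and let $m_i=144\mu_i$. Then $m_iS_{ij}=m_jS_{ji}$, and the $m_i$ of each parity sum to $144$. Put
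\[
N_i=(S^2)_{ii}-4=\sum_jS_{ij}(S_{ji}-1).
\]
A vector of \emph{type} $[a,b]$ is an image of $[a,b]$ under a symmetry of the square.

\begin{lemma}\label{l:lp}
Let $v$ have color $i$, and let $n$ nodes of color $i$ differ from $v$ by a vector of type $[4,0]$. Then $m_i\geq15+6N_i+\frac34n$.
\end{lemma}
\begin{proof}
Let $h$ be the indicator of the color and let $P=A^4-4A^2$. The multiplier of $P$ is $192$ at the two trivial frequencies and is non-positive at the others, by~\eqref{e:gap}. So the mean of $h\cdot Ph$ is at most $192\mu_i^2/2$. Since $Ph$ is constant on the color class, $(Ph)(v)\le192\mu_i$. The coefficients of $P$ at vectors of types $[0,0]$, $[1,1]$, $[2,0]$, $[2,2]$, $[3,1]$, $[4,0]$ are $20$, $16$, $12$, $6$, $4$, $1$. Those of $A^2$ at $[1,1]$ and $[2,0]$ are $2$ and $1$. Hence $(Ph)(v)\geq20+8N_i+n$.
\end{proof}

So $\oF$ has at most nine colors of each parity. Since $F$ has at least ten colors, it is bipartite, and we identify it with $\oF$.

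\begin{lemma}\label{l:kappa}
Either $F$ is orbit, or $\kappa(\eta)=0$ for every nontrivial frequency $\eta$.
\end{lemma}
\begin{proof}
Let $\eta=(\theta,\varphi)$ be nontrivial. The algebraic conjugates of $\lambda(\eta)$ are eigenvalues of $S$, so they lie in $[-2,2]$. By Kronecker's theorem, $\lambda(\eta)=-2\cos\chi$ for a rational multiple $\chi$ of $\pi$. Thus the six roots of unity $e^{\pm i\theta},e^{\pm i\varphi},e^{\pm i\chi}$ have sum zero. By~\cite{Mann} (see also \cite[Table 1]{PR}), six roots of unity with sum zero form three opposite pairs, or two regular triangles, or a rotation of
\[
\{e^{\pm2\pi i/5},\ e^{\pm4\pi i/5},\ e^{\pm\pi i/3}\}.
\]
In the first case one of the three cosines vanishes, so $\lambda\beta=0$. In the second the squares of the roots sum to zero, which means $\lambda^2-\beta-3=0$. In the third the rotation is by $0$ or $\pi$, because our set is closed under complex conjugation.

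The set of frequencies of $V$ is closed under adding $(\pi,\pi)$. It is also closed under Galois conjugation, since $V$ is spanned by rational functions. Up to these operations, the third case gives the star of $(\frac{2\pi}5,\frac\pi3)$ or of $(\frac{2\pi}5,\frac{4\pi}5)$. On both, $\kappa=-1$, so by Lemma~\ref{l:parts} some nonzero $f\in V$ has all its frequencies in that star. The first star is impossible by Lemma~\ref{l:cube}(a) and~\eqref{e:gap}, since $\lambda(\frac{4\pi}5,\frac{2\pi}3)<-2$.

For the second star, $f=g(x+2y)+g'(x-2y)$, where $g,g'$ are functions on $\ZZ/5\ZZ$ with mean zero. If both are nonzero, then $f^2$ has a nonzero frequency in $\frac{2\pi}5\ZZ^2$ outside this star. That frequency has a Galois conjugate with $|\lambda|>2$, contrary to~\eqref{e:gap}. A vector space is not a union of two proper subspaces, so we may assume that $g'=0$ for all such $f$.

Divide the nodes into ten \emph{cells} by their parity and by $x+2y\bmod5$. Let $h$ be the indicator of a color of density $\mu$, and let $\rho$ be its average over the cells. All frequencies of $h$ with $\kappa\neq0$ belong to $\rho$, and $\kappa=\lambda$ at the nontrivial frequencies of $\rho$. Hence, at a node $v$ of the parity opposite to that of the color,
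\[
(Mh)(v)=(A\rho)(v)+140\mu=145\mu-\rho(v+[5,0]).
\]
The left side is an integer, so the five values of $\rho$ on the parity class of the color differ by integers. One of them is $0$, since $f$ is constant on the color and $g$ is not constant. So $\rho=h$, and every color is a union of cells. As there are at least ten colors, they are the cells, and $F$ is orbit.
\end{proof}

From now on we assume the second alternative. It has two consequences. First, the frequencies with $\lambda=2$ lie in the stars of $(\frac\pi2,0)$ and $(\frac\pi3,\frac\pi3)$. Second, as $\kappa(0,0)=144$, the indicator $h$ of a color $i$ satisfies
\begin{equation}\label{e:tile}
Mh=m_i\quad\text{at all nodes of the opposite parity.}
\end{equation}
So the $m_i$ are integers. By the relations $m_iS_{ij}=m_jS_{ji}$, a prime greater than $3$ that divides one of them divides all of them, and hence divides $144$. Therefore
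\[
m_i\in\{16,18,24,27,32,36,48,54,\dots\}.
\]
The \emph{tile} of a node consists of the nine nodes at distance $0$ or $2$ from it in the grid.

\begin{lemma}\label{l:sparse}
Let $C$ be the class of a color $i$. If $m_i=16$, the tiles of the nodes of $C$ partition the parity class of $C$. If $m_i=18$, then up to an automorphism $C$ is $4\ZZ^2$ or the lattice generated by $[4,0]$ and $[2,4]$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:lp}, $N_i=0$, so $C$ has no differences of types $[1,1]$ and $[2,0]$. The coefficients of $M$ are non-negative, and they equal $12$ at $[1,0]$ and $7$ at $[2,1]$. Since $12+7>m_i$, equation~\eqref{e:tile} excludes differences of types $[2,2]$ and $[3,1]$.

Thus two tiles meet only if their centers differ by a vector of type $[4,0]$, and then they share one node, which lies in no third tile. The number $n$ of Lemma~\ref{l:lp} is constant on $C$, as $Ph=20+n$ there. The uncovered nodes of the parity class have density $1-\mu_i(9-\frac n2)$. They are the nodes with $A^2h=0$, so they form a union of colors, and their density is $0$ or at least $\frac19$.

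If $m_i=16$, this density is $\frac n{18}$, and $n\le1$ by Lemma~\ref{l:lp}. So $n=0$, as required. If $m_i=18$, the density is $\frac{n-2}{16}$, so $n=4$ or $n=2$. For $n=4$, the set $C$ is a coset of $4\ZZ^2$. For $n=2$, the tiles cover the parity class. Let $[0,0],[4,0]\in C$. The excluded differences leave only $[2,\pm4]$ as centers of tiles covering $[2,\pm2]$. Then $[0,\pm4]\notin C$, so $[-4,0]\in C$. Repeating this argument gives the stated lattice.
\end{proof}

\begin{proposition}\label{p:16}
If some $m_i$ equals $16$, then $F$ is orbit.
\end{proposition}
\begin{proof}
Let $C\ni[0,0]$ be the class of $i$, with indicator $h$. In the coordinates $\frac12(x\pm y)$ the tiles are $3\times3$ squares, and a tiling of the plane by translates of a square consists of parallel rows of squares. So we may assume that $C$ has period $[3,3]$ and that $x-y\equiv0\pmod6$ on $C$. The part of $h$ with $\lambda=2$ is then a multiple of
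\[
f=\cos p+b\cos q,\qquad p=\tfrac\pi3(x-y),\quad q=\tfrac\pi3(x+y)+c,\quad 0\le b\le1,
\]
where $b=1$ only if $x+y\equiv0\pmod6$ on $C$. Because of the period $[3,3]$, the part of $f^3$ with $\lambda=2$ lies on the star of $(\frac\pi3,\frac\pi3)$. By Lemma~\ref{l:cube}(b), $\cos p+b^3\cos q\in V$. If $b<1$, then $\cos p\in V$, and Lemma~\ref{l:diag} applies.

Let $b=1$. Then $C$ is the set of even nodes of $3\ZZ^2$; let $C'$ be the set of odd ones. The $8$-cycles around the nodes of $C$ and $C'$ are called $C$-\emph{rings} and $C'$-\emph{rings}. Each has four \emph{side nodes} and four \emph{corners}. The functions $A^2h$ and $A^3h$ distinguish six classes: $C$, $C'$, and the side nodes and the corners of the rings of each kind. We use this partition as a label. By density, $C'$ is a single color. Every ring is perfectly colored, all rings of one kind carry the same colors, and the edges between side nodes match the side colors of the two kinds.

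Take two ring nodes of the same color. Exchanging $C$ and $C'$ if necessary, by (R2) we can align $F_1=F$ and $F_2=F\circ\gamma$ at them so that the ring around $[0,0]$ agrees. Then $[\pm2,0]$ and $[0,\pm2]$ agree. Arrange the eight nodes of type $[2,1]$ in cyclic order. By (R1), the two colorings have the same multiset on any two consecutive ones. So either all eight agree, or $F$ colors them alternately with two different colors $a,a'$. In the first case, the four nearest rings agree by (R2). For each of them, one of its eight surrounding nodes is already known to agree, so the argument continues and gives $F_1=F_2$. If the first case always occurs, then all colors are rigid.

Consider the second case. Every side color of the $C'$-rings occurs among $[\pm2,0]$, $[0,\pm2]$, so it is adjacent to $a$ and $a'$. Hence $a$ and $a'$ alternate on the corners of each $C'$-ring. Every corner color of the $C$-rings is also adjacent to $a$ and $a'$. Looking at the neighbors of a node of color $a$, we find at most two side colors of each kind and at most two corner colors of the $C$-rings. This gives at most ten colors, so all these bounds are attained.

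Consequently, each ring repeats four colors cyclically, and each unit square formed by four corners has four different colors. This determines $F$. On the ring around $[3j,3k]$, the color of a side node depends on the parity of $j+k$ and on whether it is a horizontal or a vertical neighbor of the center. The color of the corner $[3j+\sigma,3k+\tau]$ depends on that parity and on $(-1)^j\sigma\tau$. This is the orbit coloring of the group generated by the half-turns about the nodes of $3\ZZ^2$ and the map $[x,y]\mapsto[x+3,3-y]$.
\end{proof}

\begin{proposition}\label{p:18}
If the least $m_i$ equals $18$, then $F$ is orbit or equivalent to $E_{12}$.
\end{proposition}
\begin{proof}
For the second lattice of Lemma~\ref{l:sparse}, the part of the indicator with $\lambda=2$ is a multiple of $\cos\frac{\pi y}2$, and Lemma~\ref{l:rows} applies. So assume that every color with $m_i=18$ is a coset of $4\ZZ^2$, and that $4\ZZ^2$ itself has color $0$.

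The four bits $s(x),s(x+1),s(y),s(y+1)$ identify $\ZZ^2/4\ZZ^2$ with the $4$-cube. Denote them, in an order to be chosen, by $b_1,\dots,b_4$. The distance to a color class belongs to $V$, and the distance to a coset is the distance in the cube. In particular, each level $L_k=\{\sum b_j=k\}$ is a union of colors. The levels $L_0$ and $L_4$ are single colors. The numbers $m_j=18S_{0j}$ on $L_1$ are multiples of $18$ with sum $72$, and the same holds on $L_3$. The numbers $m_j=9(S^2)_{0j}$ on $L_2$ are multiples of $9$ with sum $108$.

Suppose that $L_1$ (or, symmetrically, $L_3$) has at least three colors. Two of them are cosets, say $1000$ and $0100$. Then $b_1$, $b_2$, $b_3+b_4$ belong to $V$; they define twelve classes. If one of these classes is not a single color, it splits into two cosets. Then $b_3\in V$, and $F$ is the orbit coloring of $4\ZZ^2$. Otherwise $F=(b_1,b_2,b_3+b_4)$. Note that $n\mapsto-n$ exchanges $s(n)$ and $s(n+1)$. So $F$ is orbit if $b_3,b_4$ depend on the same coordinate, and is equivalent to $E_{12}$ if they do not.

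Now let $L_1$ and $L_3$ have at most two colors each. Then $L_2$ has at least four. If none of them is a coset, they all have $m_k=27$. For a color $j$ of $L_1$ and an adjacent color $k$ of $L_2$, the number $27S_{kj}=m_jS_{jk}$ is even, so $S_{kj}=2$. Then $m_j$ divides $54$ and $N_j>0$, so $m_j=54$. This is incompatible with the sum $72$.

So some coset, say $1100$, is a color, and $b_1+b_2$ and $b_3+b_4$ belong to $V$. Of the nine classes they define, the four cosets and the four odd classes are single colors. Hence the class $W=\{b_1+b_2=b_3+b_4=1\}$ contains at least two colors. A node of $W$ is adjacent to all four odd colors, and an odd node has two neighbors in $W$. So $W$ has exactly two colors, and two nodes of $W$ with a common neighbor have different colors. If $b_1,b_2$ depend on different coordinates, then $W$ consists of binary diagonals, which is excluded. Otherwise $W=[1,1]+2\ZZ^2$, and $F$ is the orbit coloring of the group generated by the half-turns about the nodes of $2\ZZ^2$.
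\end{proof}

\begin{proposition}\label{p:24}
If all $m_i$ are at least $24$, then $F$ is orbit or equivalent to $E_{10}$.
\end{proposition}
\begin{proof}
Call $\omega_i=m_i/24$ the \emph{weight} of $i$. The weights of each parity sum to $6$. We first show that they are integers and that $S_{ij}\le\omega_j$.

If $\omega_i=1$, then $N_i\le1$ by Lemma~\ref{l:lp}, and $N_i=1$ would give an adjacent color of weight $\frac12$. So $S_{ji}\le1$ and $S_{ij}\in\{0,\omega_j\}$ for all $j$. This proves the assertion if one parity has six colors. Otherwise both have five, and all $m_i\le48$. Let $i,j$ be adjacent colors. If $m_j/m_i=\frac32$, then $N_i\geq3$, so $m_i\geq33$ and $m_j>48$. If $m_j/m_i=\frac43$, then $N_i\geq8$, so $m_i>48$. Thus all ratios are powers of $2$, and the weights of each parity are $1,1,1,1,2$. For the two colors of weight $2$, we have $S_{ij}=S_{ji}\le2$, since $N_i\le5$.

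For colors of opposite parities put $S'_{ij}=\omega_j-S_{ij}\geq0$, and put $S'_{ij}=0$ otherwise. The matrix $S'$ has row sums $2$ and satisfies $\omega_iS'_{ij}=\omega_jS'_{ji}$. So each connected component of its graph is an edge or a cycle with equal weights, or a path with weights $\omega,2\omega,\dots,2\omega,\omega$. A component has the same total weight $k\geq2$ on both parities. If $S'$ is connected, then, having at least ten vertices, it is a $12$-cycle. In that case $F$ is a covering, and Theorem~\ref{t:B} applies.

Otherwise, take a component $K$ with $k\in\{2,3\}$, and let $h$ be the indicator of the nodes with colors in $K$. On functions with mean zero on both parities, $S$ acts as $-S'$. So $f=(-1)^{x+y}(h-\frac k6)$ satisfies $Af=2f$. Consequently
\[
f=f_0+g(x+y)+g'(x-y),
\]
where $f_0$ is a linear combination of the signs $(-1)^{b_1},\dots,(-1)^{b_4}$ from the previous proof, and $g,g'$ are multiples of waves with step $\frac\pi3$. On the even nodes $v=[x,y]$, the residues $v\bmod4$, $x+y\bmod3$, $x-y\bmod3$ are independent, and $f$ takes only two values. So only one of the three summands is nonconstant there. The other two have mean zero, so they vanish on the even nodes. Being eigenfunctions with eigenvalue $2$, they vanish everywhere.

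If $k=2$, then $f$ has a level set of density $\frac13$ among the even nodes. So $f\neq f_0$, and Lemma~\ref{l:diag} applies.

If $k=3$, this density is $\frac12$, so $f=f_0$. Since $f=\pm\frac12$, we may assume that $f=\pm\frac12(-1)^{s(y)}$. There are two components, $K$ and $K'$. In each strip $y\in\{2j,2j+1\}$, the nodes of one parity have colors in $K$ and the others have colors in $K'$. We have $S_{ij}=\omega_j$ for colors of opposite parities from different components. Hence, in any three consecutive columns of a strip, each color $j$ of that strip occurs $\omega_j$ times. So, within a strip, the color depends only on the component and on $x\bmod3$.

Each node has exactly one neighbor from its own component, namely the one in the adjacent strip. These edges define a bijection between the even and the odd colors of a component, and they occur in all residues of $x$ modulo $3$. It follows that, in the whole grid, the color depends only on the component, the parity, and $x\bmod3$.

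As there are at least ten colors, one component is a hexagon, and the other is a hexagon or a path with weights $1,2,2,1$. With two hexagons, $F$ is a covering, and Theorem~\ref{t:B} applies. Otherwise the three residues of $x$ have different colors on the hexagon, and two fixed residues share their colors on the path. This is $E_{10}$.
\end{proof}

Propositions~\ref{p:16}, \ref{p:18}, and~\ref{p:24} cover all possibilities, and Theorem~\ref{t:class} is proved.

\section{Non-orbit perfect colorings}\label{s:non}

It remains to check the two exceptions and to prove the finiteness.

\begin{proposition}\label{p:ex}
The colorings $E_{10}$ and $E_{12}$ are perfect, are not orbit, and have no binary or one-color diagonal.
\end{proposition}
\begin{proof}
A node with $(s(y),e,r)=(\sigma,e,r)$ has three neighbors with the triples $(\sigma,1-e,r')$, $r'=0,1,2$, and one with the triple $(1-\sigma,1-e,r)$. So $E_{10}$ is perfect. The coloring $E_{12}$ is lifted from the orbit partition of the $4$-cube under a transposition of two coordinates, so it is perfect too. In both colorings a translation by $[2,\pm2]$ changes $s(y)$, which excludes binary and one-color diagonals.

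Now use the numbering in Section~\ref{s:main}. In both colorings, the four neighbors of a node of color $2$ have different colors. In $E_{10}$, the neighbor of color $10$ is opposite to color $5$ at the node $[2,0]$ and to color $4$ at $[4,0]$. In $E_{12}$, the neighbor of color $1$ is opposite to color $5$ at $[1,0]$ and to color $8$ at $[0,1]$. So in neither coloring is the class of color $2$ an orbit of color-preserving automorphisms.
\end{proof}

The matrix of $E_{12}$ has the eigenvalue $2$, with eigenfunction $(-1)^{s(x)}$. So the inequality $2<|\lambda|$ in Theorem~\ref{t:rigid} cannot be weakened to $2\le|\lambda|$.

\begin{proof}[Proof of Corollary~\ref{c:finite}]
By Theorem~\ref{t:class} and Proposition~\ref{p:ex}, it suffices to show that a fixed matrix $S$ admits only finitely many colorings $F$ without binary diagonals. They are periodic. By Lemma~\ref{l:parts}, the numbers $\lambda(\eta)$ and $\kappa(\eta)$ for their frequencies lie in finite sets depending only on $S$. If $\lambda(\eta)\neq0$, this leaves finitely many values of $\beta(\eta)$, and hence of $\eta$. Choose an even $N>0$ such that $N\eta\equiv0\pmod{2\pi}$ for all these frequencies.

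Let $h$ be the indicator of a color. The frequencies with $\lambda=0$ satisfy $\theta+\varphi\equiv\pi$ or $\theta-\varphi\equiv\pi$, and only those of the second kind remain in $h(v+[N,N])-h(v)$. So this difference changes sign under the translation by $[1,-1]$. If $F(v)\ne F(v+[N,N])$, it follows that these two colors alternate on the diagonal $v+\ZZ[1,-1]$, which is excluded. Thus $F$ has period $[N,N]$ and, similarly, $[N,-N]$.
\end{proof}

The list in \cite[Section 5]{Kro}, which is based on the computer catalogue~\cite{Kro9}, contains $44$ such non-orbit colorings with at most nine colors. Granting that list, the total number in Corollary~\ref{c:finite} is $46$.

\end{document}
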